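\documentclass[12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\ga}{\mathfrak{a}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title{A Dimension Count for the Irreducibility of Order Two Nonlinear Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casale and Weil showed that the Malgrange pseudogroup of a volume preserving vector field on a threefold is as large as possible when the Galois groups of its variational equations along an algebraic solution are large enough. They deduced an irreducibility criterion for second order equations. We give a short, self-contained proof of both statements. The hypotheses make the dimension of the $k$-th variational Galois group grow quadratically with $k$, whereas a single unexpected differential invariant would make it grow at most linearly. Neither Cartan's classification nor any structure theorem for the Malgrange pseudogroup is needed.
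\end{abstract}

\tableofcontents

\bigskip
\noindent\textbf{Keywords:} Differential Galois Theory, Variational Equations, Malgrange Pseudogroup, Irreducibility.

\noindent\textbf{MSC 2020 Classification:} 34M15, 34M55, 12H05, 58H05.

\section*{Introduction}

P. Painlev\'e \cite{painleve} asked which second order differential equations can be solved by means of simpler ones. His notion of reducibility was given an algebraic form by K. Nishioka \cite{nishioka} and H. Umemura \cite{umemura}, who proved that the first Painlev\'e equation is irreducible. A Galoisian approach to the question uses the pseudogroup $Mal(X)$ attached by B. Malgrange \cite{malgrange} to a vector field $X$. G. Casale computed it for the first Painlev\'e equation \cite{casale-P1} and showed that irreducibility follows from this computation \cite{casale-irred}. The sixth equation was treated by S. Cantat and F. Loray \cite{cantat-loray}.

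Galois groups of linear equations are much more accessible than this pseudogroup. After the work of S.L. Ziglin \cite{ziglin} and of J.J. Morales-Ruiz, J.-P. Ramis and C. Sim\'o \cite{MRS} on integrability, Casale \cite{casale-MR} used the Galois groups of the variational equations to bound $Mal(X)$ from below. Casale and J.-A. Weil \cite{CW} then obtained the following criterion.

\begin{theorem}\label{main}
Let $X$ be a rational vector field on a smooth irreducible complex algebraic threefold $M$. Let $\alpha$ be a closed rational $1$-form and $\gamma$ a nonzero closed rational $2$-form, with $\alpha(X)=1$ and $\iota_X\gamma=0$. Let $\Cc$ be an irreducible $X$-invariant algebraic curve with $X_\Cc\not\equiv0$, and let $G_k$ be the Galois group of the $k$-th variational equation along $\Cc$.

Suppose that $G_1$ is not virtually solvable and that $\dim G_k>3$ for some $k$. Then
$$Mal(X)=\{\varphi \mid \varphi^*\alpha=\alpha,\ \varphi^*\gamma=\gamma\}.$$
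If, in addition, $X=\frac{\partial}{\partial x}+z\frac{\partial}{\partial y}+f(x,y,z)\frac{\partial}{\partial z}$ in rational coordinates $x,y,z$ on $M$, then $y''=f(x,y,y')$ is irreducible.
\end{theorem}

This is Theorem 1 of \cite{CW}, where $\gamma\neq0$ is understood and the dimension is assumed to exceed $5$. The two bounds turn out to be equivalent, since either one makes $\dim G_k$ unbounded. The forms $\alpha$ and $\gamma$ are not assumed to be regular along $\Cc$.

The proof in \cite{CW} rests on three substantial results. The first is \'E. Cartan's classification of pseudogroups in dimension two \cite{cartan}, in the algebraic form of \cite{casale-P1}. It leaves two cases to exclude, the transversally imprimitive and the transversally affine ones. The second is the comparison in \cite{casale-MR} of the groups $G_k$ with the isotropy of $Mal(X)$, at points of $\Cc$ and at generic points. The third is the theorem of \cite{casale-irred}, which gives irreducibility.

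The proof below uses none of them. We work on the variety $P_k$ of $k$-jets of coordinates in which $\alpha=dt$ and $\gamma=du\wedge dv$. It has dimension $\binom{k+3}{2}$, and the point is to show that $X$ has no nonconstant rational first integral on it. There are two steps.

First, one Poisson bracket shows that $\dim G_k$ grows quadratically.

Second, a nonconstant first integral on $P_m$ has $\binom{k-m+2}{2}$ algebraically independent derivatives on $P_k$. A Wronskian argument then bounds the dimension of the Zariski closure of every trajectory, including those above $\Cc$. This gives
$$1+\dim G_k\le\binom{k+3}{2}-\binom{k-m+2}{2}\le(m+1)(k+2),$$
a contradiction. Irreducibility is deduced directly from the absence of first integrals. Our tools are basic Picard--Vessiot theory, the Wronskian criterion, and the irreducibility of binary forms under $\mathfrak{sl}_2$.

Several ingredients have earlier sources. The distinction between linear and quadratic growth, that is, E.R. Kolchin's differential type \cite{kolchin}, is used in \cite{casale-irred} and by Casale and D. Davy \cite{casale-davy}. The latter paper is the closest to ours. It proves that the differential type of the pseudogroup is semicontinuous in families, and it shows, by Cartan's classification, that type two forces the pseudogroup to be maximal. Here the classification is replaced by Lemma \ref{derivatives}, which adapts the leading term method of differential algebra, and the growth is read off from the groups $G_k$ themselves. Lemma \ref{wronskian} is a variant of Ziglin's lemma and of known facts on Zariski closures of trajectories \cite{bonnet,casale-davy}; see \cite{pereira} for this use of Wronskians. The tangent cone argument of Lemma \ref{regular} is a simpler relative of the argument on webs in \cite{CW}, where $\mathfrak{sl}_2$-modules are also used to compute $G_k$. The treatment of linear and abelian extensions at the end of Section \ref{sec-irred} follows the ideas of \cite{nishioka,umemura}.

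\medskip
Section \ref{sec-def} fixes the definitions. Quadratic growth is proved in Section \ref{sec-growth}, the Malgrange pseudogroup is computed in Section \ref{sec-mal}, and irreducibility is proved in Section \ref{sec-irred}. The Appendix checks the standard description of the varieties $P_k$.

\section{Definitions}\label{sec-def}

\subsection{Irreducibility}

Our differential fields contain $\CC(x)$, and their derivation $\delta$ extends $d/dx$. Extensions may have new constants.

\begin{definition}
An extension $K\subset K'$ of differential fields is \emph{elementary} in each of the following cases:
\begin{itemize}
\item it has transcendence degree at most one;
\item it is \emph{linear}: $K'=K(Y)$, where $Y$ is a square matrix and $\delta Y=AY$ for a matrix $A$ over $K$;
\item it is \emph{abelian}: $K'=K(Y)$, where $Y$ is a point of a complex abelian variety $B$ and the logarithmic derivative of $Y$ lies in $K\otimes_\CC\Lie B$.
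\end{itemize}
The equation $y''=f(x,y,y')$ is \emph{reducible} if there are a tower $\CC(x)=K_0\subset\dots\subset K_n$ of elementary extensions and a solution $\eta\in K_n$ such that $\eta$ and $\delta\eta$ are algebraically independent over $\CC(x)$. Otherwise it is \emph{irreducible}.
\end{definition}

The third case covers the adjunction of the values of abelian functions at $(a_1,\dots,a_g)\in K^g$; the logarithmic derivative is then $(\delta a_1,\dots,\delta a_g)$. So all the towers of \cite[Section 1.1]{CW} are allowed.

\subsection{Frames and the Malgrange Pseudogroup}

Let $t,u,v$ be the coordinates of $\CC^3$. A \emph{chart} at $q\in M$ is a germ of biholomorphism $r:(\CC^3,0)\to(M,q)$. The $k$-jets of charts, or \emph{frames}, form an algebraic principal bundle $R_kM$ over $M$. Its group is the group $\Delta_k$ of $k$-jets of automorphisms of $(\CC^3,0)$, acting by $r\mapsto r\circ g$.

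The flow $\phi_\tau$ of $X$ acts on frames by $r\mapsto\phi_\tau\circ r$. This defines a rational vector field on $R_kM$, which commutes with $\Delta_k$ and which we still denote by $X$. Its rational first integrals, for all $k$, are the \emph{differential invariants} of $X$.

The \emph{Malgrange pseudogroup} $Mal(X)$ consists of the formal diffeomorphisms $\varphi$ between points of $M$ which preserve every differential invariant $H$: one has $H(\varphi\circ r)=H(r)$ whenever both sides are defined. As usual, pseudogroups are compared over a dense Zariski open subset of $M$.

\subsection{Variational Equations and their Galois Groups}

The condition $X_\Cc\not\equiv0$ means that $X$ is regular and nonzero at a general point of $\Cc$. Fix such a point $p$ and a chart $r$ at $p$. The $k$-th variational equation is the equation of the trajectories of $X$ in $R_kM$ above $\Cc$, and one solution is
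$$\rho_k(\tau)=j_k(\phi_\tau\circ r).$$
Let $L_k$ be the field generated over $\CC(\Cc)$ by the coordinates of $\rho_k$, that is, by the Taylor coefficients of order at most $k$ of the flow along $\Cc$. The equation is linearized by taking monomials in the jet coordinates as new unknowns \cite{MRS,CW}. By the chain rule, the resulting system has a fundamental matrix whose entries are polynomials in those Taylor coefficients and include all of them up to constant factors. So $L_k$ is its Picard--Vessiot field, and $G_k$ is the differential Galois group of $L_k$ over $\CC(\Cc)$.

We use three standard facts of Picard--Vessiot theory \cite[Chapters 1 and 2]{put-singer}.
\begin{itemize}
\item[(G1)] One has $\trdeg_{\CC(\Cc)}L_k=\dim G_k$. Equivalently, the Zariski closure of the trajectory $\rho_k$ has dimension $1+\dim G_k$.
\item[(G2)] Each $\sigma\in G_k$ maps $\rho_k$ to another solution $\rho_k\circ g_\sigma$, with $g_\sigma\in\Delta_k$ constant. This identifies $G_k$ with an algebraic subgroup of $\Delta_k$, and the truncations $G_{k+1}\to G_k$ are onto.
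\item[(G3)] A differential submodule of a tensor construction on the first variational equation determines a $G_1$-stable subspace, of the same dimension, in the corresponding construction on $T_pM$.
\end{itemize}

\section{Growth of the Galois Groups}\label{sec-growth}

From now on, the hypotheses of Theorem \ref{main} are in force. This section proves the following bound.

\begin{proposition}\label{growth}
There is a constant $c>0$ such that $\dim G_k\ge ck^2$ for all $k\geq1$.
\end{proposition}

\subsection{Regularity along the Curve}

\begin{lemma}\label{regular}
The forms $\alpha$ and $\gamma$ are regular at $p$, and $\gamma(p)\ne0$.
\end{lemma}

\begin{proof}
We first show that no $X$-invariant algebraic surface contains $\Cc$. Let $I$ be the maximal ideal of the local ring of $M$ along $\Cc$. Such a surface would have an equation $s\in I^n\setminus I^{n+1}$, with $n\ge1$, such that $s$ divides $Xs$. The class of $s$ would span a differential submodule of $I^n/I^{n+1}=\Sym^n(I/I^2)$. Now $I/I^2$ is dual to the quotient of the first variational equation by the line spanned by $X$. By (G3), $G_1$ would preserve, up to scalars, a nonzero form of degree $n$ on the plane $T_pM/\CC X(p)$. A subgroup of finite index would then preserve one of the lines on which this form vanishes. Since it also fixes $X(p)$, it would be triangular on $T_pM$, and $G_1$ would be virtually solvable.

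By Cartan's formula, the flow preserves $\alpha$ and $\gamma$. So, in analytic coordinates centered at $p$ in which $X=\partial_t$,
\begin{equation}\label{flowbox}
\alpha=dt+a_1\,du+a_2\,dv,\qquad \gamma=b\,du\wedge dv,
\end{equation}
where $a_1,a_2,b$ are meromorphic functions of $(u,v)$ alone. Suppose that one of $a_1,a_2,b,1/b$ is not holomorphic at the origin. Its polar set is then a union of trajectories containing $\{u=v=0\}$. Hence a component of the polar divisor of $\alpha$, or of the divisor of zeros and poles of $\gamma$, is an invariant algebraic surface containing $\Cc$. This has just been excluded.
\end{proof}

\subsection{Adapted Frames}

Replace $M$ by an affine neighbourhood of $p$ on which $X,\alpha,\gamma$ are regular and $\gamma$ does not vanish. Call a chart $r$ \emph{adapted} if
\begin{equation}\label{adapted}
r^*\alpha=dt,\qquad r^*\gamma=du\wedge dv.
\end{equation}
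Such charts exist at every point: in \eqref{flowbox}, replace $t$ by a primitive of $\alpha$ and $u$ by $\int_0^ub\,du$. In an adapted chart, $X=\partial_t$. Two adapted charts at the same point differ by $(t,u,v)\mapsto(t,g(u,v))$, where $g$ is an area preserving germ fixing $0$.

Let $\Gamma_k\subset\Delta_k$ be the group of $k$-jets of these maps, and $P_k\subset R_kM$ the set of $k$-jets of adapted charts. Write $S_d$ for the space of homogeneous polynomials of degree $d$ in $u,v$, and put
$$\xi_h=h_v\,\partial_u-h_u\,\partial_v.$$
The following description is standard, and is checked in the Appendix. The set $P_k$ is a smooth irreducible affine variety, to which $X$ is tangent, and it is a principal $\Gamma_k$-bundle over $M$. The map $h\mapsto j_k\xi_h$ identifies $S_2\oplus\dots\oplus S_{k+1}$ with $\Lie\Gamma_k$. The bracket is, up to sign, the truncated Poisson bracket. In particular,
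\begin{equation}\label{dimP}
\dim P_k=3+\sum_{d=2}^{k+1}(d+1)=\binom{k+3}{2}.
\end{equation}

We use an adapted chart at $p$ to define $\rho_k$. Then $\rho_k$ satisfies the algebraic equations of $P_k$, hence so do its Galois conjugates. Thus $G_k\subset\Gamma_k$.

\subsection{The Graded Lie Algebra}

\begin{proof}[Proof of Proposition \ref{growth}]
For $d\ge2$, let $\ga_d\subset S_d$ be the kernel of $\Lie G_{d-1}\to\Lie G_{d-2}$, where $G_0$ is trivial. By (G2),
$$\dim G_k=\sum_{d=2}^{k+1}\dim\ga_d,$$
and every nonzero element of $\ga_d$ is the lowest term of an element of $\Lie G_k$, for each $k\ge d-1$. Taking brackets in $\Lie G_{d+e-3}$ gives $\{\ga_d,\ga_e\}\subset\ga_{d+e-2}$.

The subalgebra $\ga_2=\Lie G_1$ of $S_2\simeq\mathfrak{sl}_2$ is not solvable, so $\ga_2=S_2$. As $S_d$ is an irreducible $\mathfrak{sl}_2$-module, each $\ga_d$ is $0$ or $S_d$. Since some $G_k$ has dimension greater than $3$, we have $\ga_e=S_e$ for some $e\ge3$. The identity
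$$\{u^d,v^e\}=de\,u^{d-1}v^{e-1}\neq0$$
shows that $\ga_d=S_d$ implies $\ga_{d+e-2}=S_{d+e-2}$. So $\dim\ga_d=d+1$ for every $d$ in the progression $2+j(e-2)$, $j\geq0$. Summing over $d\le k+1$ gives the bound.
\end{proof}

\begin{example}
For the Airy equation $y''=xy$ along $y=0$, the flow is linear and $G_k=SL_2(\CC)$ for all $k$. This equation is reducible, so the bound $3$ in Theorem \ref{main} cannot be lowered.
\end{example}

\begin{example}
For the Painlev\'e equation $y''=xy+2y^3$ along $y=0$, the computations of \cite[Section 2]{CW} give $\ga_2=S_2$ and $\ga_4=S_4$. So $\ga_d=S_d$ for all even $d$. The symmetry $(y,z)\mapsto(-y,-z)$ gives $\ga_d=0$ for odd $d$. Thus $G_k$ may be much smaller than $\Gamma_k$. Only its order of growth will matter.
\end{example}

\section{The Malgrange Pseudogroup}\label{sec-mal}

Both conclusions of Theorem \ref{main} will follow from the next statement.

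\begin{proposition}\label{nointegral}
For every $m\geq1$, the rational first integrals of $X$ on $P_m$ are constant.
\end{proposition}

\subsection{Wronskians}

Recall that finitely many elements of a differential field are linearly dependent over its constants if and only if their Wronskian vanishes \cite[Chapter 1]{put-singer}.

\begin{lemma}\label{wronskian}
Let $X$ be a regular vector field on a smooth irreducible affine variety $P$, and let $F$ be its field of rational first integrals.
\begin{enumerate}
\item The Zariski closure of every trajectory has dimension at most $\dim P-\trdeg_\CC F$.
\item If $F=\CC$, every nonempty Zariski open subset of $P$ contains a point whose trajectory is Zariski dense.
\end{enumerate}
\end{lemma}

\begin{proof}
The Wronskian of regular functions with respect to $X$ is a regular function. Along a trajectory, it restricts to the ordinary Wronskian of their restrictions.

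1. Put $n=\dim P-\trdeg_\CC F$. Any $n+1$ regular functions are algebraically dependent over $F$, so some finite family of distinct monomials in them has zero Wronskian. Along any trajectory, these monomials are therefore linearly dependent over $\CC$. So the $n+1$ functions become algebraically dependent over $\CC$ on that trajectory.

2. Let $a_1,a_2,\dots$ be a $\CC$-basis of $\CC[P]$. None of the Wronskians $W(a_1,\dots,a_n)$ is identically zero. There are countably many, so the given open set contains a point at which none of them vanishes. The $a_i$ remain linearly independent along the trajectory of this point, which is therefore dense.
\end{proof}

\subsection{Derivatives of a First Integral}

For a polynomial $h(u,v)$, the flow of $\xi_h$ preserves $dt$ and $du\wedge dv$. So it acts on adapted charts by composition at the source, and for a function $H$ on $P_k$ we may set
$$(V_hH)(r)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}H\big(r\circ\exp(\epsilon\xi_h)\big).$$
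The coordinates on $P_k$ have the form $r\mapsto\ell(a\circ r)$, where $a\in\CC[M]$ and $\ell$ is a linear form on $k$-jets of functions at $0$. On these, $V_h$ acts by replacing $\ell$ with $\ell\circ\xi_h$. Hence $V_h$ is a derivation of the field $\bigcup_k\CC(P_k)$, and maps $\CC(P_k)$ into $\CC(P_{k+1})$. It commutes with $X$, which acts at the target.

The derivations $D_u=V_v$ and $D_v=V_{-u}$ are induced by $\partial_u$ and $\partial_v$; they are the usual total derivatives. From $[\partial_u,\xi_h]=\xi_{h_u}$ and $[\partial_v,\xi_h]=\xi_{h_v}$ we get
\begin{equation}\label{commutator}
V_hD_u=D_uV_h+V_{h_u},\qquad V_hD_v=D_vV_h+V_{h_v}.
\end{equation}

\begin{lemma}\label{derivatives}
If $H$ is a nonconstant rational first integral of $X$ on $P_m$, then the first integrals $D_u^iD_v^jH$, $i,j\ge0$, are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
The directions $X,D_u,D_v$ project to a basis of the tangent space of $M$. The $V_h$ with $h\in S_2\oplus\dots\oplus S_{m+1}$ span the directions along the fibres of $P_m$. As $H$ is nonconstant and $XH=0$, some monomial $h$ satisfies $V_hH\ne0$. There are only finitely many such monomials, because $V_hH=0$ when $\deg h>m+1$.

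Order the monomials by degree, then by the exponent of $u$. This order is compatible with multiplication. Let $\mu=\mu(H)$ be the largest monomial $h$ with $V_hH\neq0$.

Let $h\ge u\mu$ be a monomial. Then $V_hH=0$, so \eqref{commutator} gives $V_hD_uH=V_{h_u}H$. If $h=u\mu$, then $h_u$ is a nonzero multiple of $\mu$, and $V_{h_u}H\ne0$. If $h>u\mu$, then $h_u$ is zero or a multiple of $h/u>\mu$, and $V_{h_u}H=0$. So $D_uH$ is a nonconstant first integral with $\mu(D_uH)=u\mu$. The same argument applies to $D_v$, and by induction
$$\mu(D_u^iD_v^jH)=u^iv^j\mu.$$

These monomials are distinct. List finitely many of the derivatives as $H_1,\dots,H_n$, so that their monomials satisfy $\mu_1<\dots<\mu_n$. The matrix $(V_{\mu_a}H_b)_{a,b}$ is triangular with nonzero diagonal. By the Jacobian criterion, $H_1,\dots,H_n$ are algebraically independent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nointegral}]
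Suppose that $H$ is a nonconstant first integral on $P_m$, and let $k\ge m$. By Lemma \ref{derivatives}, the $D_u^iD_v^jH$ with $i+j\le k-m$ are $\binom{k-m+2}{2}$ algebraically independent first integrals on $P_k$. Apply the first part of Lemma \ref{wronskian} to the trajectory $\rho_k$. With (G1) and \eqref{dimP}, we obtain
$$1+\dim G_k\le\binom{k+3}{2}-\binom{k-m+2}{2}\le(m+1)(k+2).$$
For large $k$, this contradicts Proposition \ref{growth}.
\end{proof}

\subsection{Proof of the First Part of Theorem \ref{main}}

The flow preserves $\alpha$ and $\gamma$, so the Taylor coefficients of $r^*\alpha$ and $r^*\gamma$ are differential invariants, regular on the frame bundles. Hence every element of $Mal(X)$ preserves $\alpha$ and $\gamma$.

Conversely, let $H\in\CC(R_kM)$ be a differential invariant. The composition map $P_k\times\Delta_k\to R_kM$ is onto, so $H(r\circ g)$ is a rational function of $(r,g)$. For general $g$, it is a rational first integral on $P_k$, hence constant by Proposition \ref{nointegral}. Thus
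$$H(r'\circ g)=H(r\circ g)\qquad(r,r'\in P_k,\ g\in\Delta_k)$$
whenever both sides are defined. Now let $\varphi$ preserve $\alpha$ and $\gamma$. Any frame at its source can be written $r\circ g$ with $r\in P_k$, and $r'=\varphi\circ r$ is again in $P_k$. So $\varphi$ preserves $H$, and $\varphi\in Mal(X)$. \qed

\section{Irreducibility of $y''=f(x,y,y')$}\label{sec-irred}

Assume now that $X=\partial_x+z\partial_y+f\partial_z$. The form $dx$ satisfies the hypotheses made on $\alpha$, so we may take $\alpha=dx$. Only Proposition \ref{nointegral} will be used, and it is unaffected by shrinking $M$. We may therefore assume that $x,y,z$ identify $M$ with an affine open subset of $\CC^3$. The main step is the following.

\begin{proposition}\label{notone}
Let $\eta$ be a solution of $y''=f(x,y,y')$ in a differential extension of a differential field $K\supset\CC(x)$, and put $\zeta=\delta\eta$. If $x,\eta,\zeta$ are algebraically independent over $\CC$, then $\trdeg_KK(\eta,\zeta)\ne1$.
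\end{proposition}

\subsection{Jets of Curves}

Let $J_k=M\times\CC^k$ be the space of $k$-jets of curves $z=z(y)$ contained in the planes $x=\mathrm{const}$. Its coordinates are $x$, $y$, $z_0=z$ and $z_j=d^jz/dy^j$ for $1\le j\le k$. The flow permutes these planes, so $X$ prolongs to $J_k$. Since $Xy=z$, the usual prolongation formula reads
\begin{equation}\label{prolongation}
Xz_{j+1}=\partial(Xz_j)-z_1z_{j+1},\qquad\text{where }\ \partial=\partial_y+\sum_{i\ge0}z_{i+1}\partial_{z_i}.
\end{equation}

\begin{lemma}\label{curves}
An $X$-invariant closed subvariety $Z\subset J_k$ which dominates $M$ is equal to $J_k$.
\end{lemma}

\begin{proof}
Send an adapted chart $r$ to the jet of the curve $u\mapsto r(0,u,0)$. This defines a rational map $\pi:P_k\dashrightarrow J_k$ compatible with $X$. It is onto. Indeed, every smooth germ of curve in $(\CC^2,0)$ is the image of the $u$-axis under an area preserving map, namely a shear $(u,v)\mapsto(u,v+\psi(u))$ followed by an element of $SL_2(\CC)$.

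The projection of $Z$ contains a nonempty open subset of $M$. By Proposition \ref{nointegral} and the second part of Lemma \ref{wronskian}, some frame above a point $q$ of this subset has a Zariski dense trajectory in $P_k$. As $\Gamma_k$ commutes with $X$, so does every frame of $P_k$ above $q$. Choose a point of $Z$ above $q$ and write it as $\pi(r)$. Its trajectory lies in $Z$ and is dense in $J_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notone}]
Suppose that the transcendence degree is $1$. Then $\eta$ is transcendental over $K$, since otherwise $\delta\eta$ would be algebraic too. So $Q(\eta,\zeta)=0$ for some $Q\in K[y,z]$ with $Q_z(\eta,\zeta)\ne0$. Let $\partial$ be the $K$-derivation of $K(\eta,\zeta)$ with $\partial\eta=1$, and put $\zeta_j=\partial^j\zeta$. The commutator $[\delta,\partial]$ is a $K$-derivation which sends $\eta$ to $-\zeta_1$, so it equals $-\zeta_1\partial$. Hence
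$$\delta\zeta_{j+1}=\partial(\delta\zeta_j)-\zeta_1\zeta_{j+1}.$$

Evaluation at $(x,\eta,\zeta,\zeta_1,\zeta_2,\dots)$ is a homomorphism $\CC[M][z_1,z_2,\dots]\to K(\eta,\zeta)$. It is injective on $\CC[M]$ and commutes with $\partial$. By \eqref{prolongation} and induction on $j$, it also takes $X$ to $\delta$. So its kernel on $\CC[J_k]$ defines an invariant subvariety dominating $M$, and this kernel is zero by Lemma \ref{curves}. Thus all the $\zeta_j$ are algebraically independent over $\CC$.

However, $\partial\zeta=-Q_y(\eta,\zeta)/Q_z(\eta,\zeta)$. So all the $\zeta_j$ lie in the field generated over $\CC$ by $\eta$, $\zeta$ and the finitely many coefficients of $Q$. This is a contradiction.
\end{proof}

\subsection{Proof of the Second Part of Theorem \ref{main}}

Suppose that the equation is reducible, with tower $K_0\subset\dots\subset K_n$ and solution $\eta\in K_n$. Call a differential subfield $K$ of an extension of $K_n$ \emph{free} if $\eta$ and $\delta\eta$ are algebraically independent over $K$. Then $K_0$ is free and $K_n$ is not. We reach a contradiction by showing that $K_{i+1}$ is free whenever $K_i$ is.

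An extension of $K$ of transcendence degree at most one lowers $\trdeg_KK(\eta,\delta\eta)$ by at most one. By Proposition \ref{notone}, such an extension of a free field is free. This settles the first kind of elementary extension. It also shows that a free field stays free when finitely many constants are adjoined, since they can be adjoined one at a time.

Let $K_{i+1}=K_i(Y)$ be linear or abelian. Let $\Phi$ be a generic point over $K_n$ of the general linear group in the first case, and of the abelian variety $B$ in the second. Extend $\delta$ to $K_n(\Phi)$ by letting $\Phi$ satisfy the same equation as $Y$: thus $\delta\Phi=A\Phi$, or $\Phi$ has the same logarithmic derivative as $Y$. The differential field $K_i(\Phi)$ is free, because $\Phi$ is generic over $K_n$. The matrix $\Phi^{-1}Y$, or the point $Y-\Phi$, has constant coordinates. Adjoining them to $K_i(\Phi)$ gives a free field which contains $K_{i+1}$. So $K_{i+1}$ is free. \qed

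\appendix

\section{Review on Adapted Frames}

We check the description of $P_k$ given in Section \ref{sec-growth}. Let $k\ge1$, and write $O(k)$ for terms vanishing to order at least $k$ at the origin.

The set $P_k$ is cut out in $R_kM$ by the algebraic conditions that \eqref{adapted} hold up to $O(k)$. To see this, take a frame satisfying these conditions, and read it in an adapted chart at the same point as a map $(T,U,V)$ fixing $0$. From $dT=dt+O(k)$ we get $T=t+O(k+1)$. Contracting $dU\wedge dV=du\wedge dv+O(k)$ with $\partial_t$ gives $U_t,V_t=O(k)$. So the frame is the $k$-jet of a map $(t,g(u,v))$, where $g$ has Jacobian $w=1+O(k)$. The map $\theta=(\int_0^uw\,du,\,v)$ has Jacobian $w$ and has the $k$-jet of the identity. Therefore $g\circ\theta^{-1}$ preserves area and has the same $k$-jet as $g$, as required. In particular, formal diffeomorphisms preserving $\alpha$ and $\gamma$ preserve $P_k$.

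The same argument shows that $\Gamma_k$ is the algebraic group of $k$-jets of maps $g$ of $(\CC^2,0)$ with Jacobian $1+O(k)$. It is connected, because $\lambda^{-1}g(\lambda u,\lambda v)$ joins $g$ to its linear part in $SL_2(\CC)$. Its Lie algebra consists of the divergence free polynomial vector fields of degree at most $k$ vanishing at $0$. These are the $\xi_h$ with $h\in S_2\oplus\dots\oplus S_{k+1}$.

Finally, the translates of an adapted chart identify $P_k$ analytically, over the image $\Omega$ of the chart, with $\Omega\times\Gamma_k$. So $P_k$ is a smooth connected principal $\Gamma_k$-bundle, hence irreducible. It is affine because it is closed in $R_kM$, which is affine when $M$ is. The flow of $X$ takes adapted charts to adapted charts, so $X$ is tangent to $P_k$.

\begin{thebibliography}{99}

\bibitem{bonnet} P. Bonnet, \emph{Minimal invariant varieties and first integrals for algebraic foliations}, Bull. Braz. Math. Soc. 37 (2006), 1--17.

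\bibitem{cantat-loray} S. Cantat and F. Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier 59 (2009), 2927--2978.

\bibitem{cartan} \'E. Cartan, \emph{Les sous-groupes des groupes continus de transformations}, Ann. Sci. \'Ecole Norm. Sup. 25 (1908), 57--194.

\bibitem{casale-P1} G. Casale, \emph{Le groupo\"{\i}de de Galois de $P_1$ et son irr\'eductibilit\'e}, Comment. Math. Helv. 83 (2008), 471--519.

\bibitem{casale-irred} G. Casale, \emph{Une preuve galoisienne de l'irr\'eductibilit\'e au sens de Nishioka-Umemura de la premi\`ere \'equation de Painlev\'e}, Ast\'erisque 323 (2009), 83--100.

\bibitem{casale-MR} G. Casale, \emph{Morales-Ramis theorems via Malgrange pseudogroup}, Ann. Inst. Fourier 59 (2009), 2593--2610.

\bibitem{casale-davy} G. Casale and D. Davy, \emph{Sp\'ecialisation du groupo\"{\i}de de Galois d'un champ de vecteurs}, Ann. Inst. Fourier 72 (2022), 2399--2447.

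\bibitem{CW} G. Casale and J.-A. Weil, \emph{Galoisian methods for testing irreducibility of order two nonlinear differential equations}, Pacific J. Math. 297 (2018), no. 2, doi:10.2140/pjm.2018.297.299. Our references are to the preprint arXiv:1504.08134.

\bibitem{kolchin} E.R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{malgrange} B. Malgrange, \emph{Le groupo\"{\i}de de Galois d'un feuilletage}, in Essays on Geometry and Related Topics, Monogr. Enseign. Math. 38 (2001), 465--501.

\bibitem{MRS} J.J. Morales-Ruiz, J.-P. Ramis and C. Sim\'o, \emph{Integrability of Hamiltonian systems and differential Galois groups of higher variational equations}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 845--884.

\bibitem{nishioka} K. Nishioka, \emph{A note on the transcendency of Painlev\'e's first transcendent}, Nagoya Math. J. 109 (1988), 63--67.

\bibitem{painleve} P. Painlev\'e, \emph{Le\c{c}ons sur la th\'eorie analytique des \'equations diff\'erentielles, profess\'ees \`a Stockholm}, Hermann, 1897.

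\bibitem{pereira} J.V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier 51 (2001), 1385--1405.

\bibitem{put-singer} M. van der Put and M.F. Singer, \emph{Galois Theory of Linear Differential Equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{umemura} H. Umemura, \emph{Second proof of the irreducibility of the first differential equation of Painlev\'e}, Nagoya Math. J. 117 (1990), 125--171.

\bibitem{ziglin} S.L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I}, Funct. Anal. Appl. 16 (1982), 181--189.

\end{thebibliography}

\end{document}
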